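# The polymer Coulomb spectrum on irregular lattices and in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-spacing behaviour of the polymer Coulomb spectrum when the singularity is resolved by Thiemann's method. On the line, for every lattice of small mesh $h$, regular or not, all excited levels agree to relative accuracy $O(h)$ with those of a solvable continuum Hamiltonian. The lattice enters through a single explicit number, which diverges at least as fast as $2\ln(1/h)$. The same formula gives the diverging ground state when $h$ times this number is small. In three dimensions we treat any atom or molecule, in every superselection sector. For lattice spacing $\lambda$ we obtain the $\lambda^2\ln(1/\lambda)$ and $\lambda^2$ corrections to each discrete level, with a remainder of almost third order. The hydrogen $ns$ level rises by $9\lambda^2\ln(1/\lambda)/(40n^3)$, whereas reducing to spherical symmetry before quantization lowers it by $\lambda^2\ln(1/\lambda)/(8n^3)$.

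## I. Introduction

Loop quantum gravity controls inverse powers of the triad by rewriting them as commutators [1]. What such a prescription does to a spectrum is hard to decide in gravity itself. Polymer quantum mechanics [2] offers a setting in which the question can be answered, and the Coulomb potential is the obvious test.

Husain, Louko and Winkler [3] carried out this test numerically for $-1/|x|$ on an equispaced lattice through the origin. Their antisymmetric levels approached the Balmer values quickly. Their symmetric excited levels approached them very slowly, and the symmetric ground state appeared to fall without bound. They noted a qualitative resemblance to a continuum boundary condition at the origin [4]. They also asked whether the distinction between the two families survives on irregular lattices, and what happens if the polymer representation is introduced in three dimensions.

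Subsequent work on the model has been mainly numerical. Kunstatter and Louko [5] studied boundary conditions on a discrete half-line. Louko, Philpott and Waller [6] studied the unregularized potential on a shifted lattice and on a lattice with one short link, and found alternating families of levels. The unregularized radial difference equation is exactly solvable [7,8], and potential models on cubic lattices have been examined numerically [9].

There are also relevant analytic results. For continuum cutoffs of $-1/|x|$, logarithmic level shifts go back to Loudon [10]; see also [11–13]. The rigorous lattice continuum limits of [14,15] concern nonsingular potentials. For plane-wave discretizations of periodic one-body Coulomb Hamiltonians, Dupuy [16] identified the leading eigenvalue error.

In this paper we prove the behaviour observed in [3], make it quantitative, and answer both questions. First, we show that on an arbitrary lattice the bound-state spectrum is governed by one transcendental equation, with an error bound uniform in the lattice and in the level. Second, we find the exact rate of convergence in the antisymmetric sector. Third, we expand the discrete levels of any three-dimensional Coulomb system through order $\lambda^2$. To our knowledge none of these results has been established before.

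Section II sets up the lattice theory, and section III isolates the number through which the lattice acts. Section IV treats the spectrum on the line and section V the antisymmetric sector. Section VI is devoted to three dimensions, and section VII discusses the results.

Throughout, $\gamma$ is Euler's constant and $\Psi$ is the digamma function. The constant $C$ may change from line to line. The units are those of [3], in which the Balmer levels are $-1/(4n^2)$.

## II. Polymer quantization on an arbitrary lattice

A lattice is a strictly increasing sequence $X=\{x_n\}_{n\in\mathbb Z}$ with $x_n\to\pm\infty$ as $n\to\pm\infty$. Its mesh is $h=\sup_n(x_{n+1}-x_n)$. We assume no symmetry and no lower bound on the spacings, and the origin may or may not be a site.

Put $w_n=\frac12(x_{n+1}-x_{n-1})$ and use the norm $\|c\|^2=\sum w_n|c_n|^2$. Thiemann's prescription replaces the derivative in $1/|x|=4(d\sqrt{|x|}/dx)^2$ by a central difference. The Hamiltonian $H_X$ is thus defined by the quadratic form

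$$
\sum_n\frac{|c_{n+1}-c_n|^2}{x_{n+1}-x_n}-\sum_n\mu_n|c_n|^2,\qquad
\mu_n=\frac{\big(\sqrt{|x_{n+1}|}-\sqrt{|x_{n-1}|}\big)^2}{w_n}. \tag{1}
$$

For $x_n=(n+\theta)\lambda$ this is the Hamiltonian of [3] in the superselection sector $\theta$. The kinetic term also includes the non-equispaced one of [6].

We always have $0\le\mu_n\le2$. The potential $-\mu_n/w_n$ tends to zero as $|n|\to\infty$, so it is a compact operator. The negative spectrum therefore consists of eigenvalues $\epsilon_0\le\epsilon_1\le\cdots$.

Introduce the measures $\mu=\sum\mu_n\delta_{x_n}$ and $\nu=\sum w_n\delta_{x_n}$. For $\kappa>0$ and real $u\in H^1(\mathbb R)$, let

$$
L_\kappa[u]=\int u'^2\,dx+\kappa^2\int u^2\,d\nu-\int u^2\,d\mu. \tag{2}
$$

Among functions with given lattice values, the piecewise linear one minimizes $\int u'^2$, and the minimum is the kinetic term of (1). Hence the number of eigenvalues of $H_X$ below $-\kappa^2$ equals the *index* of $L_\kappa$, that is, the largest dimension of a subspace on which $L_\kappa$ is negative definite.

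## III. The Coulomb potential as seen by the lattice

Define

$$
g=\lim_{R\to\infty}\Big(\sum_{|x_n|\le R}\mu_n-2\ln R\Big). \tag{3}
$$

Let $\mathrm{Pf}\,|x|^{-1}$ denote the distributional derivative of $\operatorname{sgn}(x)\ln|x|$.

**Lemma 1.** *The limit (3) exists, and*

$$
\mu=\mathrm{Pf}\,|x|^{-1}+g\,\delta+Q',
$$

*where, with an absolute constant $C$,*

$$
\int Q^2\le Ch,\qquad \sup_x\Big|\int_0^xQ\Big|\le Ch,\qquad |Q(x)|\le\frac{Ch}{|x|}\quad(|x|\ge2h). \tag{4}
$$

*Moreover $g\ge2\ln(1/h)-C$. If all spacings are at least $h_{\min}$, then $g\le2\ln(1/h_{\min})+C$.*

*Proof.* For $x_{n-1}>0$ put $t_n=\ln(x_{n+1}/x_{n-1})$. Then

$$
\mu_n=2\tanh(t_n/4)=\tfrac12t_n-e_n,\qquad 0\le e_n\le t_n^3/96 .
$$

Let $x\ge2h$ lie in the cell $[x_n,x_{n+1})$. Since $t_m\le2w_m/x_{m-1}$ and $w_m\le h$, comparison with an integral gives $\sum_{m>n}e_m\le Ch^2/x^2$.

The sum of the $t_m$ telescopes. Therefore $g_+=\lim_{R\to\infty}[\mu((0,R])-\ln R]$ exists, and the function $Q(x):=\mu((0,x])-\ln x-g_+$ satisfies

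$$
Q(x)=\tfrac12\ln(x_nx_{n+1})-\ln x+\sum_{m>n}e_m .
$$

This is $O(h/x)$. The integral of the first two terms over the cell is the error of the trapezoidal rule for $\ln x$, which is $O\big((x_{n+1}-x_n)h^2/x^2\big)$. Summing over cells gives $|\int_{2h}^xQ|\le Ch$.

Now let $0<x<2h$. The first site in $(x,2h]$ contributes at most 2 to $\mu$, and the remaining sites contribute at most $\sum t_n/2\le\ln(3h/x)$. So $|Q(x)|\le C+\ln(3h/x)$, which completes the proof of (4) on the positive axis.

The bounds on $g_+$ follow from $g_+=\mu((0,2h])-\ln(2h)-Q(2h)$ and

$$
0\le\mu((0,2h])\le4+\ln(6h/h_{\min}).
$$

On the negative axis define $g_-$ likewise and put $Q(x)=-\mu([x,0))+\ln|x|+g_-$. The same estimates hold. Differentiating across the origin gives the stated decomposition, with $g=g_++g_-+\mu(\{0\})$. ∎

The lemma suggests comparing $H_X$ with the continuum operator $A_g$ whose form on $H^1(\mathbb R)$ is $\int u'^2-U[u]$, where

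$$
U[u]=g\,u(0)^2+\int\frac{u(x)^2-u(0)^2\,\mathbf 1_{|x|<1}}{|x|}\,dx. \tag{5}
$$

Comparison operators of this type were used for atoms in strong magnetic fields in [17]. The inequality $|u(x)-u(0)|\le|x|^{1/2}\|u'\|$ and the decay of $1/|x|$ make $U$ a compact form on $H^1$. The negative spectrum of $A_g$ is therefore discrete.

We recall this spectrum [4]. At energy $-1/(4k^2)$, the decaying solution on $x>0$ is the Whittaker function $W_{k,1/2}(x/k)$. Odd eigenfunctions vanish at the origin, which forces $k=1,2,\dots$. Even eigenfunctions obey

$$
u'(x)+(\ln x+g/2)\,u(0)\to0\qquad(x\to0_+).
$$

For noninteger $k$, the solution with $u(0)=1$ has $u'(x)=-\ln x-F(k)-2\gamma+o(1)$ [18], where $F$ is defined below. The even levels are thus the solutions of

$$
F(k):=\Psi(1-k)-\ln k+\frac1{2k}=\frac g2-2\gamma. \tag{6}
$$

The right side is the parameter called $1/L$ in [3].

Since $\Psi'>0$, we have $F'(k)<-1/k$. On each interval $(n,n+1)$ with $n\ge0$, $F$ decreases from $+\infty$ to $-\infty$, so (6) has exactly one root $k_{2n}$ there. Put $k_{2n-1}=n$ for $n\ge1$. The eigenvalues of $A_g$, in increasing order, are $E_j(g)=-1/(4k_j^2)$. The bound on $F'$ gives

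$$
0\le\partial_g\ln|E_j(g)|\le1\qquad\text{for all }j. \tag{7}
$$

## IV. Spectrum

**Theorem 1.** *There are absolute constants $h_0,C>0$ such that, for every lattice with $h\le h_0$,*

$$
\left|\frac{\epsilon_j}{E_j(g)}-1\right|\le C\big(h+h^2|E_j(g)|\big) \tag{8}
$$

*for all $j\ge1$, and also for $j=0$ if $h^2|E_0(g)|\le h_0$. If $X=-X$, the estimate holds in each parity sector separately, with even $j$ in the symmetric sector and odd $j$ in the antisymmetric sector.*

*Proof.* We have $\nu=1+M'$, where $M(x)=\frac12(x_n+x_{n+1})-x$ on $(x_n,x_{n+1})$. Note that $|M|\le h/2$ and that $M$ has mean zero on each cell. Put

$$
S=Q-\kappa^2M,\qquad P(x)=\int_0^xS,\qquad \omega=e^{-2P},\qquad \xi=h+\kappa^2h^2,
$$

and suppose that $\xi$ is small. By (4) and the Cauchy–Schwarz inequality,

$$
|\omega(x)-1|\le C\xi\min\big(1,\sqrt{|x|/h}\big). \tag{9}
$$

Lemma 1 and integration by parts give

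$$
L_\kappa[u]=\int(u'+Su)^2+\int(\kappa^2-S^2)u^2-U[u].
$$

Here $u'+Su$ is the quasi-derivative familiar from the theory of distributional potentials [19]. The map $u\mapsto v=e^Pu$ is an automorphism of $H^1$. Writing $K[v]=\int(v'^2+\kappa^2v^2)$, we obtain the exact identity

$$
L_\kappa[u]-(K-U)[v]=\int(\omega-1)(v'^2+\kappa^2v^2)-\int\omega S^2v^2-\int\frac{\omega-1}{|x|}\,v^2. \tag{10}
$$

To estimate the right side, use $S^2\le2Q^2+\xi\kappa^2$ and set $Y=Q^2+|\omega-1|/|x|$. From (4), (9) and the lower bound on $g$,

$$
\int_{-1}^1Y\le C\xi g,\qquad\int_{-1}^1|x|Y\le C\xi,\qquad Y\le\frac{C\xi}{|x|}\quad(|x|\ge1).
$$

Since $v(x)^2\le2v(0)^2+2|x|\,\|v'\|^2$, the modulus of (10) is at most $C\xi N[v]$, where

$$
N[v]=K[v]+g\,v(0)^2+\int_{|x|>1}\frac{v^2}{|x|}.
$$

Furthermore,

$$
\int_{-1}^1\frac{v^2-v(0)^2}{|x|}\ge-8|v(0)|\,\|v'\|\ge-\tfrac12\|v'\|^2-32v(0)^2 .
$$

For small $h_0$ we have $g\ge64$, and then $N\le2(K+U)$. Consequently, for any $\eta$ with $C\xi\le\eta<1$, and with $Z=(1+\eta)/(1-\eta)$,

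$$
(1-\eta)(K-ZU)[v]\le L_\kappa[u]\le(1+\eta)(K-Z^{-1}U)[v]. \tag{11}
$$

Rescaling $x$ shows that the form $\int v'^2-Z^{\pm1}U[v]$ has eigenvalues $Z^{\pm2}E_j(g\mp2\ln Z)$. By (7), each of these is within a factor $Z^2$ of $E_j(g)$.

Fix $j$ and put $\kappa_j^2=|E_j(g)|$. Choose $\eta=C(h+4\kappa_j^2h^2)$, so that (11) holds for all $\kappa\le2\kappa_j$. Under the hypotheses $\eta$ is small, because $|E_j|\le\frac14$ for $j\ge1$; in particular $Z\le2$.

For $\kappa<\kappa_j/Z$, the upper bound in (11) shows that $L_\kappa$ has index at least $j+1$. For $\kappa=Z\kappa_j$, the lower bound shows that its index is at most $j$. Hence $Z^{-2}\le\epsilon_j/E_j(g)\le Z^2$, which is (8).

If $X=-X$, then $P$ is even, and the whole argument applies within each parity sector. ∎

### Irregular lattices

As $g\to\infty$, equation (6) gives

$$
\sqrt{-E_0}=\frac g2-\ln g-\gamma+o(1),\qquad
E_{2n}-E_{2n-1}=\frac{1+O(1/g)}{n^3g}\quad(n\ge1\text{ fixed}). \tag{12}
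$$

Along any sequence of lattices with $h\to0$, the excited levels therefore converge in pairs to the Balmer values. The ground state tends to $-\infty$, by (11) at fixed $\kappa$.

If $hg\to0$, the error in (8) is negligible on the scale of the splitting in (12). By Lemma 1, this holds whenever $h_{\min}\ge h^a$ for a fixed $a$, and $g$ is then of order $\ln(1/h)$. On all such lattices, one member of each pair is within $O(h)$ of the Balmer value and the other is displaced by order $1/\ln(1/h)$. The distinction found in [3] thus needs neither regularity nor reflection symmetry.

### The regular lattice

For $X=\lambda\mathbb Z$ we have $\mu_0=0$ and $\mu_{\pm m}=f_m:=2m-2\sqrt{m^2-1}$ for $m\ge1$. Therefore

$$
\frac1L=\ln\frac1\lambda+\sum_{m\ge1}\Big(f_m-\frac1m\Big)-\gamma=\ln\frac1\lambda+0.4787\ldots \tag{13}
$$

The length $L$ is thus an inverse logarithm of $\lambda$, which explains the slow convergence seen in [3].

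Solving (6) by hand gives $(-E_0,-E_2)\approx(58.5,\ 0.207)$ at $\lambda=10^{-4}$ and $(93.9,\ 0.214)$ at $\lambda=10^{-5}$. These agree with the corresponding entries of Table I of [3] to all the digits given there.

### The half-line

The same identity settles a numerical observation of [5]. The Coulomb Hamiltonian of that paper, with finite parameter $\tilde L_P$, is obtained from the symmetric sector on $\lambda\mathbb Z$ as follows. Take $\mu_m=1/|m|$ for $m\neq0$ and

$$
\mu_0=2[\tilde L_P-\Psi(1)-\Psi(2)+\ln\lambda],
$$

drop the weight $w_0$, and minimize over $c_0$.

For $x>0$ we now have $Q=\sum_{1\le m\le x/\lambda}m^{-1}-\gamma-\ln(x/\lambda)$, which satisfies (4). Also $g/2-2\gamma=\tilde L_P-\Psi(2)$, independently of $\lambda$. At fixed $\kappa$, both (10) and the effect of dropping $w_0$ are $O(\lambda\ln(1/\lambda))\|v\|_{H^1}^2$. The indices therefore converge whenever $-\kappa^2$ is not an eigenvalue of $A_g$.

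So the negative eigenvalues converge to those with $1/L=\tilde L_P-\Psi(2)$. This offset was found to three decimals in [5], without an explanation.

## V. Antisymmetric boundary condition

On $\lambda\mathbb Z$ the antisymmetric levels converge faster than (8) guarantees. To find the rate we use a standard quasimode argument, which will be needed again in three dimensions.

**Lemma 2.** *Let $A$ be self-adjoint with $A+\Lambda\ge1$. Suppose that its spectrum in $(E-b,E+b)$ consists of $d$ eigenvalues, counted with multiplicity. Let $\phi_1,\dots,\phi_d$ in its domain satisfy*

$$
\langle\phi_a,\phi_{a'}\rangle=\delta_{aa'}+O(r^2),\qquad\|(A+\Lambda)^{-1/2}(A-E)\phi_a\|=O(r).
$$

*For small $r$, these eigenvalues are $E$ plus the eigenvalues of the matrix $\langle\phi_a,(A-E)\phi_{a'}\rangle$, up to $O(r^2)$. The bound depends only on $E,\Lambda,b,d$ and the constants in the hypotheses.*

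*Proof.* Let $\phi_a^\perp$ be the spectral component of $\phi_a$ outside the interval. On that subspace $A+\Lambda\le C|A-E|$, so $\|(A+\Lambda)^{1/2}\phi_a^\perp\|=O(r)$. Removing these components changes both the Gram matrix and the matrix of $A-E$ by $O(r^2)$. The remaining components form a basis of the $d$-dimensional spectral subspace, orthonormal up to $O(r^2)$. Weyl's inequality for Hermitian matrices finishes the proof. ∎

**Theorem 2.** *On $\lambda\mathbb Z$, for fixed $n\ge1$, the $n$th antisymmetric level is*

$$
-\frac1{4n^2}-\frac{\lambda^2}{8n^3}\ln\frac1\lambda+O(\lambda^2). \tag{14}
$$

*Proof.* Work on the sites $m\ge1$ with $c_0=0$, and write $\|c'\|^2=\sum_{m\ge0}|c_{m+1}-c_m|^2/\lambda$. Since $f_m\le2/m$, Hardy's inequality gives $\sum f_m|c_m|^2\le4\|c'\|\,\|c\|$. For a fixed large $\Lambda$, the form of $H_X+\Lambda$ is therefore uniformly equivalent to $\|c'\|^2+\|c\|^2$. Theorem 1 isolates one antisymmetric eigenvalue near $E=-1/(4n^2)$.

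Let $u$ be the normalized Dirichlet eigenfunction on the half-line. It is a polynomial times $e^{-x/2n}$, with $u(0)=0$ and $u'(0)^2=1/(2n^3)$. Its samples $\phi_m=u(m\lambda)$ have squared norm $1+O(\lambda^2)$, and

$$
((H_X-E)\phi)_m=-\frac1\lambda\Big(f_m-\frac1m\Big)u(m\lambda)+O(\lambda^2e^{-m\lambda/4n}).
$$

Here $f_m-1/m=1/(4m^3)+O(m^{-5})$.

Pair this residual with any $c$, using $|c_m|\le(m\lambda)^{1/2}\|c'\|$ and $|u(x)|\le Cx$. The result is $O(\lambda^{3/2})(\|c'\|+\|c\|)$, so Lemma 2 applies with $r=\lambda$. Finally,

$$
\langle\phi,(H_X-E)\phi\rangle=-\sum_{m\ge1}\frac{u(m\lambda)^2}{4m^3}+O(\lambda^2)=-\frac{\lambda^2}4u'(0)^2\ln\frac1\lambda+O(\lambda^2).\qquad∎
$$

The sign proves the convergence from below reported in [3]. The logarithm comes from the $m^{-3}$ tail of the regularization, and it is absent in the exactly solvable model [7,8].

## VI. Three dimensions

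Consider $N$ particles with

$$
H=-\Delta+V,\qquad V=\sum_\alpha\frac{z_\alpha}{|y_\alpha|},
$$

on $L^2(\mathbb R^{3N})$, with domain $H^2$. The $z_\alpha$ are real. Each $y_\alpha$ is either $x_i-R$, for a fixed nucleus at $R$, or a relative position $x_i-x_{i'}$.

A superselection sector of the polymer theory is a lattice $\lambda(\mathbb Z^{3N}+\theta)$, on which we give each site the weight $\lambda^{3N}$. On it $y_\alpha$ ranges over a lattice $\lambda(\mathbb Z^3+\theta_\alpha)$. With $T_\lambda$ the nearest-neighbour discretization of $-\Delta$, the polymer Hamiltonian is

$$
H_\lambda=T_\lambda+V_\lambda,\qquad V_\lambda=\sum_\alpha z_\alpha\lambda^{-1}f(y_\alpha/\lambda).
$$

We allow any bounded, real, even $f$ such that

$$
f(y)=|y|^{-1}+W(y)+O(|y|^{-5})\qquad(|y|\to\infty), \tag{15}
$$

with $W$ smooth away from the origin and homogeneous of degree $-3$. Let $\overline W$ be the average of $W$ over the unit sphere.

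Thiemann's prescription, applied to $1/|x|=4|\nabla\sqrt{|x|}|^2$, gives

$$
f(y)=\sum_{j=1}^3\Big(\sqrt{|y+\mathbf e_j|}-\sqrt{|y-\mathbf e_j|}\Big)^2. \tag{16}
$$

Taylor expansion yields

$$
W=\tfrac43\sum_j\partial_j\sqrt{|y|}\;\partial_j^3\sqrt{|y|}=-\frac3{2|y|^3}+\frac{7\sum_jy_j^4}{4|y|^7},\qquad\overline W=-\frac9{20}. \tag{17}
$$

Put $W_\lambda=W\mathbf 1_{|y|>\lambda}$ and $f_0=|y|^{-1}+W_1$. Fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to 1 near the origin, and define

$$
\zeta(\theta)=\lim_{R\to\infty}\Big[\sum_{y\in\mathbb Z^3+\theta}f(y)\chi(y/R)-\int f_0(y)\chi(y/R)\,dy\Big]. \tag{18}
$$

We show below that this limit exists, is bounded in $\theta$, and is independent of $\chi$.

Let $E$ be an isolated eigenvalue of $H$ of finite multiplicity $d$, with orthonormal eigenfunctions $\psi_1,\dots,\psi_d$. Its pair densities are the $d\times d$ matrices $\rho_\alpha(y)_{aa'}=\langle\psi_a,\delta(y_\alpha-y)\psi_{a'}\rangle$. Define

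$$
\mathsf A=4\pi\overline W\sum_\alpha z_\alpha\rho_\alpha(0),
$$

$$
\mathsf B(\theta)=-\frac1{12}\sum_{j=1}^{3N}\big(\langle\partial_j^2\psi_a,\partial_j^2\psi_{a'}\rangle\big)_{aa'}
+\sum_\alpha z_\alpha\Big[\zeta(\theta_\alpha)\rho_\alpha(0)+\int W\big(\rho_\alpha-\rho_\alpha(0)\mathbf 1_{|y|<1}\big)\,dy\Big].
$$

**Theorem 3.** *For small $\lambda$, the spectrum of $H_\lambda$ in a fixed neighbourhood of $E$ consists of exactly $d$ eigenvalues. For every $\beta<3$ they equal the eigenvalues of*

$$
E+\lambda^2\Big(\mathsf A\ln\frac1\lambda+\mathsf B(\theta)\Big) \tag{19}
$$

*up to $O(\lambda^\beta)$, uniformly in $\theta$. If identical particles occupy the same lattice, the statement also holds within each permutation symmetry class.*

Describing lattice corrections by local operators is Symanzik's idea [20], and related expansions of singular lattice sums appear in [21]. The Fourier comparison of lattice and continuum resolvents follows the strategy of [14,15]. The difficulty here is to keep a remainder below order $\lambda^2$ in the presence of the Coulomb singularities.

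### The lattice potential in momentum space

We use the convention $\hat u(k)=\int e^{-ik\cdot y}u\,dy$. Let $\Phi_\theta(k)=\sum_{y\in\mathbb Z^3+\theta}f(y)e^{-ik\cdot y}$, understood as a distribution.

**Lemma 3.** *The distribution $\Phi_\theta$ is a locally integrable function. On $[-\pi,\pi]^3$, uniformly in $\theta$,*

$$
\Phi_\theta(k)=\frac{4\pi}{|k|^2}+\widehat{W_1}(k)+\zeta(\theta)+O(|k|),\qquad|\widehat{W_1}(k)|\le C(1+|\ln|k||). \tag{20}
$$

*Proof.* Put $f_\infty=(1-\chi)(|y|^{-1}+W)$. Its derivatives of order three and higher are integrable, and each derivative improves the decay by one power. Hence $\hat f_\infty$ is smooth away from zero and decreases rapidly, together with its derivatives. It is also locally integrable, since $f_\infty-|y|^{-1}\in L^1+L^2$.

Poisson summation gives

$$
\Phi_\theta-\hat f_0=\sum_{y\in\mathbb Z^3+\theta}(f-f_\infty)(y)e^{-ik\cdot y}+\sum_{m\ne0}e^{2\pi im\cdot\theta}\hat f_\infty(k+2\pi m)-\widehat{(f_0-f_\infty)}(k). \tag{21}
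$$

By (15), $f-f_\infty$ has a summable first moment. The function $f_0-f_\infty$ is integrable and compactly supported. So the right side is bounded and Lipschitz on the cube, uniformly in $\theta$. Testing against the Fourier transform of $\chi(y/R)$, which is an approximate identity, shows that its value at $k=0$ is the limit (18).

For the last bound, subtract $W(y)(1-\chi(|k|y))$ from $W_1$. The difference has $L^1$ norm $O(1+|\ln|k||)$. By homogeneity, the transform of the subtracted function at $k$ equals that of $W(1-\chi)$ at $k/|k|$, which is bounded. ∎

Define $\tilde v_\alpha$ to have Fourier transform $\lambda^2\Phi_{\theta_\alpha}(\lambda q)$ on $|\lambda q|_\infty\le\pi$, and zero elsewhere. By Fourier inversion, $\tilde V=\sum z_\alpha\tilde v_\alpha(y_\alpha)$ agrees with $V_\lambda$ at every lattice site. Lemma 3 implies, for all $q$,

$$
\Big|\widehat{\tilde v_\alpha}(q)-\frac{4\pi}{|q|^2}\Big|\le C_t\,\lambda^t|q|^{t-2}\qquad(0\le t<2). \tag{22}
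$$

### Estimates for singular potentials

Write $\|\cdot\|_\sigma$ for the $H^\sigma(\mathbb R^{3N})$ norm and $\langle q\rangle=(1+|q|^2)^{1/2}$. For a potential $D=D(y_\alpha)$ we need three bounds.

**(a)** If $|\hat D(q)|\le|q|^{s_1+s_2-3}$, with $0\le s_1,s_2<\frac32$ and $s_1+s_2>0$, then $|\langle\phi,D\psi\rangle|\le C\|\phi\|_{s_1}\|\psi\|_{s_2}$.

To see this, replace $\hat\phi$ and $\hat\psi$ by their moduli and $\hat D$ by its majorant, which is the transform of a multiple of $|y|^{-s_1-s_2}$. Then apply the fractional Hardy inequality $\||y|^{-s}u\|\le C\||p|^su\|$, valid on $\mathbb R^3$ for $0\le s<\frac32$ [22], in one particle variable.

**(b)** If $|\hat D(q)|\le|q|^{-2}$ and $0\le s<\frac12$, then $\|D\psi\|_s\le C\|\psi\|_{1+s}$.

Indeed, momenta $p,p'$ related by a transfer $q$ satisfy $\langle p\rangle^s\le C(\langle p'\rangle^s+|q|^s)$. Apply (a) to the two terms, with $(s_1,s_2)=(0,1)$ and $(0,1+s)$.

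**(c)** If $|\hat D(q)|\le\langle q\rangle^t$ with $t\ge0$, and $\sigma>\frac32+t$, then $|\langle\phi,D\psi\rangle|\le C\|\phi\|_\sigma\|\psi\|_\sigma$.

Here take $y_\alpha$ as one of the coordinates, and use $\langle p-p'\rangle^t\le C\langle p\rangle^t\langle p'\rangle^t$ for its conjugate momentum. The bound follows from Cauchy–Schwarz, since $\langle p\rangle^{t-\sigma}\in L^2(\mathbb R^3)$.

By (b) and the eigenvalue equation, $\psi_a\in H^\sigma$ for every $\sigma<\frac52$. By (c), the integrable functions $\rho_\alpha$ are bounded and Hölder continuous of every order below 1. In particular $\mathsf A$ and $\mathsf B$ are well defined.

### Proof of Theorem 3

Let $\mathcal S$ denote sampling on the lattice. On functions with momenta in the zone $|\lambda p|_\infty\le\pi$, it is unitary onto the lattice Hilbert space. It identifies $T_\lambda$ with the multiplier

$$
\tau(p)=\frac4{\lambda^2}\sum_j\sin^2\frac{\lambda p_j}2,
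$$

which is comparable to $|p|^2$ in the zone. Larger momenta are folded into the zone modulo $2\pi/\lambda$, with unimodular phases.

Let $\Pi$ project onto $|\lambda p|_\infty\le\pi/2$ and put $J=\mathcal S\Pi$, so that $J^*J=\Pi$. On the lattice write $\|c\|_{\pm1}=\|(1+T_\lambda)^{\pm1/2}c\|$.

*Stability.* Let $c=\mathcal Su$, with $u$ supported in the zone in momentum space. Then $V_\lambda c=\mathcal S\tilde Vu$, and $\tilde Vu$ has momenta in the doubled zone, on which $\mathcal S$ is uniformly bounded. By (22) and (b), $\|V_\lambda c\|\le C\|c\|_1$. For a fixed large $\Lambda$, the operator $H_\lambda+\Lambda$ is therefore at least 1 and uniformly comparable to $1+T_\lambda$.

*The residual.* We have

$$
(H_\lambda J-JH)\psi=J\big[(\tau-|p|^2)\Pi\psi+(\tilde V-V)\Pi\psi-V(1-\Pi)\psi\big]+\mathcal S(1-\Pi)\tilde V\Pi\psi. \tag{23}
$$

Let $0\le s<\frac12$. We estimate the three terms in brackets in $H^{-1}$.

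- The first is $O(\lambda^{1+s})\|\psi\|_{2+s}$, because $|\tau-|p|^2|\le\lambda^2|p|^4/12$.
- The second is $O(\lambda^{1+s})\|\psi\|_{1+s}$, by (22) with $t=1+s$ and (a) with $(s_1,s_2)=(1,1+s)$.
- The third is at most $C\|(1-\Pi)\psi\|=O(\lambda^{2+s})\|\psi\|_{2+s}$, by (a).

Before sampling, the last term of (23) has momenta in $\pi/2<|\lambda p|_\infty\le3\pi/2$. After folding, they still satisfy $|\lambda p|_\infty\ge\pi/2$. This term is therefore orthogonal to the range of $J$. By (b), its $\|\cdot\|_{-1}$ norm is at most

$$
C\lambda\|(1-\Pi)\tilde V\Pi\psi\|\le C\lambda^{1+s}\|\psi\|_{1+s}.
$$

Altogether,

$$
\|(H_\lambda J-JH)\psi\|_{-1}\le C\lambda^{1+s}\|\psi\|_{2+s}. \tag{24}
$$

*Counting eigenvalues.* Put $G=(H+\Lambda)^{-1}$ and $G_\lambda=(H_\lambda+\Lambda)^{-1}$. By (24) with $s=0$,

$$
JG-G_\lambda J=G_\lambda(H_\lambda J-JH)G=O(\lambda)
$$

in norm. Also $G_\lambda(1-JJ^*)=O(\lambda)$, since $1-JJ^*$ projects onto momenta of order $1/\lambda$. Hence $G_\lambda=JGJ^*+O(\lambda)$.

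Apart from kernels, $JGJ^*$ is unitarily equivalent to $\Pi G\Pi=G+O(\lambda^2)$. A small fixed interval around $E$ therefore contains exactly $d$ eigenvalues of $H_\lambda$ and no other spectrum.

Now fix $0<s<\frac12$. The vectors $J\psi_a$ are orthonormal up to $O(\lambda^{4+2s})$. By (24), Lemma 2 applies to them with $r=\lambda^{1+s}$.

*The matrix elements.* It remains to compute, up to $O(\lambda^{2+2s})$,

$$
\langle J\psi_a,(H_\lambda-E)J\psi_{a'}\rangle=\big\langle\Pi\psi_a,\big[(H-E)+(\tau-|p|^2)+(\tilde V-V)\big]\Pi\psi_{a'}\big\rangle .
$$

The first term equals $\langle(1-\Pi)\psi_a,(H-E)(1-\Pi)\psi_{a'}\rangle$. It is $O(\lambda^{2+2s})$, since $\|(1-\Pi)\psi_a\|_1=O(\lambda^{1+s})$.

The second term gives $\lambda^2$ times the kinetic part of $\mathsf B$. Indeed, for all $p$,

$$
(\tau-|p|^2)\mathbf 1_{|\lambda p|_\infty\le\pi/2}=-\frac{\lambda^2}{12}\sum_jp_j^4+O(\lambda^{2+2s}|p|^{4+2s}).
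$$

In the third term, only momentum transfers with $|\lambda q|_\infty\le\pi$ contribute. For these, (20) and $\widehat{W_\lambda}(q)=\widehat{W_1}(\lambda q)$ give

$$
\widehat{\tilde v_\alpha}(q)-\frac{4\pi}{|q|^2}=\lambda^2\big[\widehat{W_\lambda}(q)+\zeta(\theta_\alpha)\big]+O(\lambda^{2+2s}|q|^{2s}).
$$

The remainder contributes $O(\lambda^{2+2s})$ by (c), because $\frac32+2s<\frac52$. So we may replace $\tilde v_\alpha-|y|^{-1}$ by $\lambda^2[W_\lambda+\zeta(\theta_\alpha)\delta]$.

We next remove the projections. For small $\varepsilon>0$, the pair density of any two functions $\phi,\psi$ has $L^1$ and $L^\infty$ norms at most $C\|\phi\|_{3/2+\varepsilon}\|\psi\|_{3/2+\varepsilon}$, by (c). Thus $W_\lambda+\zeta\delta$ is a form of norm $O(\ln(1/\lambda))$ on $H^{3/2+\varepsilon}$. Since $\|(1-\Pi)\psi_a\|_{3/2+\varepsilon}=O(\lambda^{1-2\varepsilon})$, removing $\Pi$ costs $O(\lambda^{3-2\varepsilon}\ln(1/\lambda))$. This is $O(\lambda^{2+2s})$ for $\varepsilon$ small enough.

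Finally, Hölder continuity of $\rho_\alpha$ gives

$$
\int W_\lambda\rho_\alpha=4\pi\overline W\rho_\alpha(0)\ln\frac1\lambda+\int W\big(\rho_\alpha-\rho_\alpha(0)\mathbf 1_{|y|<1}\big)+O(\lambda^{2s}).
$$

This proves (19) with $\beta=2+2s$, and all constants are independent of $\theta$. When identical particles share a lattice, $J$ intertwines their permutations, so the proof restricts to each symmetry class. ∎

### Hydrogen

Take $N=1$, $z=-1$ and the regularization (16). In the $n$th shell only the $s$ state is nonzero at the origin, with $|\psi_{ns}(0)|^2=1/(8\pi n^3)$. By (17), $\mathsf A$ is $9/(40n^3)$ times the projection onto that state. One level is therefore

$$
-\frac1{4n^2}+\frac{9\lambda^2}{40n^3}\ln\frac1\lambda+O(\lambda^2), \tag{25}
$$

and the other $n^2-1$ levels move by $O(\lambda^2)$.

For the ground state, $\rho(y)=e^{-|y|}/(8\pi)$ and $\sum_j\langle p_j^4\rangle=\frac35\langle|p|^4\rangle=\frac3{16}$. Equation (19) becomes

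$$
-\frac14+\lambda^2\Big[\frac9{40}\Big(\ln\frac1\lambda-\gamma\Big)-\frac1{64}-\frac{\zeta(\theta)}{8\pi}\Big]+O(\lambda^\beta). \tag{26}
$$

The function $\zeta$ is not constant. To see this, set $k=0$ in (21). All contributions are Lipschitz in $\theta$ near zero, except those of the six sites $\pm\mathbf e_j$, where

$$
f(\pm\mathbf e_j+\theta)=f(\pm\mathbf e_j)-2\sqrt2\,|\theta|^{1/2}+O(|\theta|).
$$

Hence $\zeta(\theta)=\zeta(0)-12\sqrt2\,|\theta|^{1/2}+O(|\theta|)$. As the sector varies, the ground level sweeps out a band whose width is of exact order $\lambda^2$.

The positive sign in (25) survives the usual ambiguity in Thiemann's construction [23]. For $0<l<1$, one may instead take

$$
f(y)=\Big[\sum_j\Big(\frac{|y+\mathbf e_j|^l-|y-\mathbf e_j|^l}{2l}\Big)^2\Big]^{1/(2-2l)} .
$$

Taylor expansion gives

$$
W=\frac{(l-2)\big[3+(l-4)\sum_jy_j^4/|y|^4\big]}{6(1-l)|y|^3},\qquad\overline W=-\frac{(2-l)(1+l)}{10(1-l)}<0 .
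$$

No choice of $l$ removes the logarithm or reverses its sign. In contrast, simply truncating $1/|y|$ near the origin gives $W=0$, and the corrections then begin at order $\lambda^2$.

## VII. Discussion

On the line, the analogy drawn in [3] between the lattice and a boundary condition is quantitative. The boundary parameter is the sum (3), and it fixes every excited level to relative accuracy $O(h)$ on any sufficiently fine lattice. Because $g$ must diverge under refinement, no choice of lattices prevents the ground state from falling.

In three dimensions there is no falling state and no inverse-logarithmic displacement. Every sector converges to the conventional Coulomb Hamiltonian. The regularization leaves a correction of order $\lambda^2\ln(1/\lambda)$, proportional to the pair densities at coincidence.

Comparing (14) with (25) shows that the order of symmetry reduction and polymer quantization matters already at leading order. The two procedures have the same continuum limit, but they shift the $s$ levels in opposite directions. In this example, the reduced model gives the wrong sign for the first effect of the polymer scale.

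Three limitations remain.

(i) We have not optimized the constants in Theorem 1. Its estimate for the ground state requires $hg$ to be small, which excludes lattices with extreme clustering at the origin.

(ii) Theorem 3 concerns cubic lattices and a fixed isolated level. It is not uniform in the level or in the particle number.

(iii) As in [3], the polymer space here is the physical Hilbert space. Whether the sign reversal has a counterpart in a theory with a Hamiltonian constraint is not addressed.
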